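# Varadhan estimates for SPDEs with spatially correlated noise, without Malliavin calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Solé and Süß proved logarithmic small-noise estimates for the density of the solution of an SPDE driven by spatially correlated noise. We give a short proof from one Lipschitz estimate and Girsanov's theorem. The equation is never differentiated. The proof needs only Lipschitz coefficients, produces the continuous density, and applies at every point of $\mathbb R$. A short supplement shows that the limit always exists and is finite.

## 1. Introduction

### Setting

Let $\Gamma$ be a nonnegative, nonnegative definite tempered measure on $\mathbb R^d$, with spectral measure $\mu$. Let $\mathcal H$ be the completion of the Schwartz space for the inner product
$$\langle f_1,f_2\rangle=\int (f_1*\tilde f_2)\,d\Gamma=\int \hat f_1\,\overline{\hat f_2}\,d\mu,\qquad \tilde f(z)=f(-z).$$
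The noise is a cylindrical Wiener process $W$ on $\mathcal H$, with its completed filtration. This is equivalent to the martingale measure formulation [DQ]. We write $|\cdot|$ for the norm of $\mathcal H$, $\|\cdot\|$ for that of $\mathcal H_T=L^2([0,T];\mathcal H)$, and $\|\cdot\|_m$ for that of $L^m(\Omega)$ or $L^m(\Omega;\mathcal H_T)$.

Let $\Lambda$ be the fundamental solution of the differential operator, and put
$$j(s)=\int|\widehat{\Lambda(s)}|^2d\mu,\qquad \ell(s)=\Lambda(s)(\mathbb R^d),\qquad g(\rho)=\int_0^\rho j(s)\,ds.$$
For a random field $V$, let $\Lambda^{s,z}_rV$ denote the measure $V(r,\cdot)\Lambda(s-r,z-\cdot)$. For $\varepsilon\in[0,1]$ and $h\in\mathcal H_T$, consider
$$u(s,z)=w(s,z)+\int_0^s\big\langle\Lambda^{s,z}_r\sigma(u),\,\varepsilon\,dW_r+h_r\,dr\big\rangle+\int_0^s\big(\Lambda^{s,z}_rb(u)\big)(\mathbb R^d)\,dr, \tag{1}$$
and call the solution $u^{\varepsilon,h}$. The SPDE is the case $h=0$, and its deterministic skeleton is the case $\varepsilon=0$. Fix $(t,x)\in(0,T]\times\mathbb R^d$ and set
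$$F^{\varepsilon,h}=u^{\varepsilon,h}(t,x),\qquad F^\varepsilon=F^{\varepsilon,0},\qquad \Phi(h)=F^{0,h},$$
$$I(y)=\inf\big\{\tfrac12\|h\|^2:\ h\in\mathcal H_T,\ \Phi(h)=y\big\}.$$

The hypotheses of Sanz-Solé and Süß [SS1] are the following.

- **(A1)** Each $\Lambda(s)$ is a nonnegative measure with rapid decrease, $g(T)<\infty$, and $\int_0^\rho\ell(s)\,ds\le C\rho^\delta$ for some $\delta>0$.
- **(A2)** $w$ is deterministic, bounded and continuous.
- **(A3)** $g(\rho)\ge c\rho^\gamma$ for small $\rho$, for some $c,\gamma>0$.
- **(A4)** $\sigma$ and $b$ are $C^\infty$, with bounded derivatives of all orders $\ge1$.
- **(A5)** $|\sigma|\ge\sigma_0>0$.
- **(A6)** $(F^\varepsilon)$ satisfies a large deviation principle with speed $\varepsilon^{-2}$ and a (lower semicontinuous) rate function $J$.

### Results

**Theorem 1.** *Assume (A1), (A2), (A3), (A5), and that $\sigma$ and $b$ are Lipschitz. For $\varepsilon\in(0,1]$, $F^\varepsilon$ has a bounded continuous density $p^\varepsilon$. For every $y\in\mathbb R$:*

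*(i) if (A6) holds, then $\displaystyle\limsup_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)\le-J(y)$;*

*(ii) $\displaystyle\liminf_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)\ge-I(y)$.*

The main theorem of [SS1] consists of (i) and (ii) under the additional hypothesis (A4), with (ii) restricted to $y$ in the interior of the support of $F^1$. It is printed there with "lim", although its proof gives $\limsup$ and $\liminf$. The following supplement justifies the literal reading too. It is not used in the proof of Theorem 1.

**Theorem 2.** *Under the hypotheses of Theorem 1, without (A6), $I(y)<\infty$ and $\lim_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)=-I(y)$ for every $y\in\mathbb R$.*

### Previous work

Such estimates go back to Varadhan [V]. Léandre [L] proved them for degenerate diffusions by Malliavin calculus, and Nualart [N, Propositions 4.4.1–4.4.2] turned his method into abstract criteria. Márquez-Carreras and Sarrà [MS] treated SPDEs with spatially correlated noise, and [SS1] extended this to measure-valued $\Lambda$. The smooth density under (A4) is due to Nualart and Quer-Sardanyons [NQ]. For Lipschitz coefficients, densities in Besov spaces were obtained in [SS2]. Hypothesis (A6) with $J=I$ was verified for classes of wave equations in [OS] and of heat equations in [EM].

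The only earlier proof of the theorem that I know is the one in [SS1], through the Léandre–Nualart criteria. Recent work on Varadhan estimates [Z] still follows that scheme. It requires:

1. uniform bounds on the Malliavin derivatives of all orders;
2. negative moments of the Malliavin matrix;
3. Fréchet differentiability and nondegeneracy of $\Phi$;
4. convergence of $(F^{\varepsilon,h}-\Phi(h))/\varepsilon$ in $\mathbb D^\infty$;
5. the abstract criteria, which rest on the Skorokhod integral and Meyer's inequalities.

### What is new

Our proof uses no derivative of the solution, no linearized equation and no central limit theorem. Its probabilistic tools are the Burkholder–Davis–Gundy (BDG) inequality and Girsanov's theorem. It has two main steps.

- An adapted control of size $O(a)$ moves $F^\varepsilon$ by $a$, up to a *fixed* relative error. This is enough to compare the density with probabilities of intervals (Section 3).
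- Along a short segment of deterministic controls, the solution crosses the level $y$ in small steps. A pigeonhole argument then bounds the probability of a tiny interval from below (Section 4).

Several ideas are borrowed. Integration by parts through Girsanov's theorem is due to Bismut [B]. Wang [W] derived it from a coupling that shifts the terminal value exactly. Such a coupling is hard to construct for multiplicative noise (see [WXZ]), and our observation is that a real random variable does not need an exact shift. The use of a short final time window comes from the nondegeneracy proofs in [NQ, SS1]. Hölder's inequality in the upper bound and the Cameron–Martin shift in the lower bound are used as in [L].

## 2. The Lipschitz estimate

Only times up to $t$ matter, so we take $T=t$. Since $\sigma$ has constant sign, we may assume $\sigma\ge\sigma_0$, after changing the signs of $\sigma$, $W$ and $h$ if necessary. All random fields are taken in predictable versions. For $m\ge2$ put
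$$[V]_{m,s}=\sup_{r\le s,\ z\in\mathbb R^d}\|V(r,z)\|_m,\qquad [V]_m=[V]_{m,T}.$$

We use two standard properties of the integrands (cf. [NQ, Section 3]). If $[V]_m<\infty$, then for almost every $r<s$,
$$\big\|\,|\Lambda^{s,z}_rV|\,\big\|_m\le\sqrt{j(s-r)}\,[V]_{m,r},\qquad \langle\Lambda^{s,z}_rV,\Lambda^{s,z}_r1\rangle\ge0\ \text{ if }V\ge0. \tag{2}$$
To see them, convolve the measures with a Gaussian kernel $\chi$. The inner product becomes a double integral against the nonnegative function $\Gamma*\chi*\chi$. The second claim is then clear, and the first follows from the Minkowski and Cauchy–Schwarz inequalities. The kernel is removed by monotone and dominated convergence on the Fourier side.

A *control* is a predictable $\mathcal H$-valued process $h$ with $\|h\|\le R$ a.s. for some constant $R$. We allow controls in (1). Constants $C$ may depend on the data, on $m$ and on $R$, but never on $\varepsilon$.

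Write (1) as $u=w+K^{\varepsilon,h}u$. For an interval $A$, define $K^{\varepsilon,h}_A$ by restricting the time integrals to $A\cap[0,s]$. Apply BDG to the $dW$ term, Cauchy–Schwarz to the other two terms, and then Minkowski's inequality and (2). This gives
$$\big\|(K^{\varepsilon,h}_AU-K^{\varepsilon,h}_AV)(s,z)\big\|_m^2\le C\int_{A\cap[0,s]}(j+\ell)(s-r)\,[U-V]_{m,r}^2\,dr. \tag{3}$$
In the same way, $[K^{\varepsilon,h}0]_m\le C$. By (A1) and (A3), with $2\alpha=\min(1,\delta/\gamma)$,
$$\int_0^\rho(j+\ell)(r)\,dr\le Cg(\rho)^{2\alpha},\qquad0\le\rho\le T. \tag{4}$$

**Lemma 3.** *Let $\varepsilon\in[0,1]$, and let $h,h'$ be controls bounded by $R$. Equation (1) has a unique solution with $[u]_2<\infty$. Its restriction to $[0,s]$ depends only on the control on $[0,s]$. Moreover:*

*(a) $[u^{\varepsilon,h}]_m\le C$ and $[u^{\varepsilon,h}-u^{0,h}]_m\le C\varepsilon$.*

*(b) Suppose that on $[0,s]$ the difference $h'-h$ is a finite sum of controls $k_i$, where $k_i=0$ on $[0,T-\rho_i]$ and $\|k_i\|\le\beta_i$ a.s. for constants $\beta_i$. Then*
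$$[u^{\varepsilon,h'}-u^{\varepsilon,h}]_{m,s}\le C\sum_i\beta_i\sqrt{g(\rho_i)}.$$
*In particular, $\|F^{\varepsilon,h'}-F^{\varepsilon,h}\|_m\le C\|h'-h\|$ for deterministic $h,h'$.*

*(c) Put $\mathcal R_A=(K_A^{\varepsilon,h'}u^{\varepsilon,h'}-K_A^{\varepsilon,h'}u^{\varepsilon,h})(T,x)$. If $A=(T-\rho,s]$, then*
$$\|\mathcal R_A\|_m\le Cg(\rho)^\alpha\,[u^{\varepsilon,h'}-u^{\varepsilon,h}]_{m,s}.$$

*Proof.* We have $\int_0^Te^{-2\lambda r}(j+\ell)(r)\,dr\to0$ as $\lambda\to\infty$. So, by (3), for large $\lambda$ the map $K^{\varepsilon,h}$ is a $\frac12$-contraction for the norm $\sup_{r\le s}e^{-\lambda r}[V]_{m,r}$, for each $s\le T$. This gives existence, uniqueness, the assertion about restrictions, and the moment bound. It also gives the usual stability of fixed points:
$$[u^{\varepsilon',h'}-u^{\varepsilon,h}]_{m,s}\le C\,[K^{\varepsilon',h'}u^{\varepsilon,h}-K^{\varepsilon,h}u^{\varepsilon,h}]_{m,s}.$$
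At $(s',z)$, the field on the right equals
$$\int_0^{s'}\big\langle\Lambda_r^{s',z}\sigma(u^{\varepsilon,h}),\,(\varepsilon'-\varepsilon)\,dW_r+(h'_r-h_r)\,dr\big\rangle.$$
Now (a) follows from BDG and (2). Part (b) follows from Cauchy–Schwarz and (2), because $\int_{T-\rho_i}^{s'}j(s'-r)\,dr\le g(\rho_i)$ for $s'\ge T-\rho_i$. Part (c) is (3) combined with (4). ∎

**A unit push.** Put $\phi_r=\Lambda_r^{T,x}\sigma(u^{\varepsilon,h})$. Subtracting the equations for $h'$ and $h$ gives
$$F^{\varepsilon,h'}-F^{\varepsilon,h}=\int_0^T\langle\phi_r,h'_r-h_r\rangle\,dr+\mathcal R_{(0,T]}. \tag{5}$$
Let $\psi_r=\Lambda_r^{T,x}1$, so that $|\psi_r|^2=j(T-r)$. By (2), $\langle\phi_r,\psi_r\rangle\ge\sigma_0|\psi_r|^2$. For an interval $A$ with $g_A:=\int_A|\psi_r|^2dr>0$, define
$$v_A(r)=\frac{1_A(r)}{g_A}\,\frac{|\psi_r|^2}{\langle\phi_r,\psi_r\rangle}\,\psi_r,$$
with $v_A(r)=0$ if $\psi_r=0$. This is a control, and
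$$\int_0^T\langle\phi_r,v_A(r)\rangle\,dr=1,\qquad\|v_A\|\le\frac1{\sigma_0\sqrt{g_A}}. \tag{6}$$

**Girsanov's theorem.** For $\varepsilon>0$ and a control $h$, put
$$W(h)=\int_0^T\langle h_r,dW_r\rangle,\qquad L^h=\exp\Big(-\frac{W(h)}\varepsilon-\frac{\|h\|^2}{2\varepsilon^2}\Big).$$
Under $L^h\,dP$, the process $W+\varepsilon^{-1}\int_0^\cdot h_r\,dr$ is a cylindrical Wiener process. The field $u^{\varepsilon,h}$ is the same functional of this process as $u^{\varepsilon,0}$ is of $W$, since this holds for each Picard iterate. Hence, for bounded Borel $f$,
$$E f(F^\varepsilon)=E\big[f(F^{\varepsilon,h})L^h\big]. \tag{7}$$

## 3. Integration by parts with a weight close to one

**Proposition 4.** *Let $\varepsilon\in(0,1]$ and $\eta\in(0,1)$. There are random variables $\xi$ and $G$ such that $|\xi-1|\le\eta$, $\|G\|_m\le C_{m,\eta}/\varepsilon$ for all $m\ge2$, and*
$$E[f'(F^\varepsilon)\,\xi]=E[f(F^\varepsilon)\,G]\qquad\text{for all }f\in C_b^2(\mathbb R). \tag{8}$$

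*Proof.* We steer $F^{\varepsilon,h}-F^\varepsilon$ towards a small number $a$. At times approaching $T$ we inspect the relative error, and correct it if it exceeds a tolerance. Late corrections are expensive. They are also very rare, because the tolerance grows a little at each step.

**Step 1: the control.** Let $M=8^{1/(2\alpha)}\ge8$. The function $g$ is continuous and nondecreasing, with $g(0)=0<g(T)$. So we can choose $T=\rho_0>\rho_1>\cdots>0$ with $g(\rho_n)=M^{-2n}g(T)$.

Fix $N\ge1$. The constants below do not depend on $N$. For $0\le n\le N$ put $t_n=T-\rho_n$ and $A_n=(t_n,t_{n+1}]$, where $t_{N+1}=T$. Let $v_n=v_{A_n}$ be the unit push built from $u^{\varepsilon,0}$. Since $g_{A_n}\ge g(\rho_n)/2$,
$$\|v_n\|\le Cg(\rho_n)^{-1/2}\le CM^n,\qquad g(\rho_n)^\alpha\le C8^{-n}. \tag{9}$$
Our control is
$$h=a\sum_{n=0}^Nc_nv_n,$$
where $c_n$ will be $\mathcal F_{t_n}$-measurable with $|c_n|\le2^n$. By (9), we can fix $a=a_N\in(0,1/N]$ so small that $\|h\|\le\varepsilon$ for all such coefficients.

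Apply (5) to the controls $0$ and $h$, and set
$$\Delta_n=\mathcal R_{A_n}/a,\qquad D_0=1,\qquad D_{n+1}=D_n-c_n-\Delta_n.$$
By (6),
$$F^{\varepsilon,h}-F^\varepsilon=a(1-D_{N+1}). \tag{10}$$
The error $D_n$ is $\mathcal F_{t_n}$-measurable and involves only $c_0,\dots,c_{n-1}$. We may therefore define the coefficients recursively:
$$c_n=D_n\,1_{\{\eta_n<|D_n|\le2^n\}},\qquad\eta_n=\eta(1-2^{-n}).$$

**Step 2: corrections are rare.** Lemma 3(b,c) with $R=1$, together with (9), gives
$$\|\Delta_n\|_m\le C_m8^{-n}\sum_{i\le n}2^i\le C_m4^{-n}.$$
Since $|D_{n+1}|\le|D_n|+|\Delta_n|$, it follows that $\|D_n\|_m\le C_m$. By Markov's inequality, the events
$$B_n=\{|D_n|>2^n\}\cup\{|\Delta_n|>\eta2^{-n-1}\}$$
satisfy $P(B_n)\le C_{m',\eta}2^{-nm'}$ for *every* $m'\ge2$.

Outside $B_n$ we have $|D_n-c_n|\le\eta_n$, and hence
$$|D_{n+1}|\le\eta_n+\eta2^{-n-1}=\eta_{n+1}.$$
Thus $|D_{N+1}|\le\eta$ outside $B_N$, and $c_{n+1}=0$ outside $B_n$ for $n<N$. Choosing $m'$ with $2^{m'/m}>2M$, we obtain
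$$\|h\|_m\le Ca\Big(1+\sum_{n<N}(2M)^{n+1}P(B_n)^{1/m}\Big)\le C_{m,\eta}\,a. \tag{11}$$

**Step 3: passage to the limit.** Put $\xi_N=1-D_{N+1}$ and $G_N=(1-L^h)/a$. Since $\|h\|\le\varepsilon$, we have $E(L^h)^m\le e^{m^2/2}$, and BDG gives $\|\log L^h\|_m\le C_m\|h\|_m/\varepsilon$. The inequality $|1-L|\le(1+L)|\log L|$, Cauchy–Schwarz and (11) now yield
$$\|G_N\|_m\le C_{m,\eta}/\varepsilon.$$
By (7),
$$a^{-1}E\big[f(F^{\varepsilon,h})-f(F^\varepsilon)\big]=E\big[f(F^{\varepsilon,h})G_N\big].$$
By (10), $F^{\varepsilon,h}=F^\varepsilon+a_N\xi_N$, and $\|\xi_N\|_2\le C$. Taylor's formula therefore gives, for fixed $\varepsilon$, $\eta$ and $f$,
$$E[f'(F^\varepsilon)\xi_N]=E[f(F^\varepsilon)G_N]+O(a_N).$$
Let $(\xi,G)$ be a weak $L^2$ limit of a subsequence of $(\xi_N,G_N)$. Then (8) holds. Furthermore,
$$\big\|(|\xi_N-1|-\eta)_+\big\|_2\le\|D_{N+1}\|_4\,P(B_N)^{1/4}\longrightarrow0.$$
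Closed convex subsets of $L^2$ are weakly closed. Hence $|\xi-1|\le\eta$, and $G$ inherits the $L^m$ bounds of $G_N$. ∎

**Corollary 5.** *$F^\varepsilon$ has a continuous density $p^\varepsilon\le C/\varepsilon$. For $y\in\mathbb R$ and $a>0$, put $\pi^\varepsilon(a)=P(|F^\varepsilon-y|\le a)$. Then, for every $m\ge2$,*
$$\frac{\pi^\varepsilon(a)}{6a}-\frac{C\sqrt a}{\varepsilon^{3/2}}\ \le\ p^\varepsilon(y)\ \le\ C_m\Big(\frac1a+\frac1\varepsilon\Big)\pi^\varepsilon(a)^{1-1/m}. \tag{12}$$

*Proof.* In (8), take $f'\in C_c^1$ and $f(-\infty)=0$. Fubini's theorem shows that the measure $E[\xi;F^\varepsilon\in dz]$ has the density
$$q_\eta(z)=E[G\,1_{\{F^\varepsilon>z\}}].$$
Since $|\xi-1|\le\eta<1$, the variable $F^\varepsilon$ has a density $p^\varepsilon$, and $|q_\eta-p^\varepsilon|\le\eta p^\varepsilon$ a.e. In particular $F^\varepsilon$ has no atoms, so $q_\eta$ is continuous. Taking $\eta=\frac12$ gives $p^\varepsilon\le C/\varepsilon$ a.e. Consequently $q_\eta$ converges uniformly as $\eta\downarrow0$, and the limit is a continuous version of $p^\varepsilon$.

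Now let $q=q_{1/2}$, so that $\frac23q\le p^\varepsilon\le2q$ everywhere. The average of $q$ over $[y-a,y+a]$ lies between $\pi^\varepsilon(a)/(4a)$ and $3\pi^\varepsilon(a)/(4a)$. By the formula for $q$ and Hölder's inequality, this average differs from $q(y)$ by at most
$$E\big[|G|;\ |F^\varepsilon-y|\le a\big]\le C_m\varepsilon^{-1}\pi^\varepsilon(a)^{1-1/m}.$$
This proves the upper bound in (12). For the lower bound, take $m=2$ and use $\pi^\varepsilon(a)\le Ca/\varepsilon$. ∎

## 4. Proof of Theorem 1

### The upper bound

For fixed $a$ and $m$, (12) and (A6) give
$$\limsup_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)\le-\Big(1-\frac1m\Big)\inf_{|z-y|\le a}J(z).$$
Let $m\to\infty$ and $a\downarrow0$. Lower semicontinuity of $J$ gives (i). ∎

### The lower bound

We first check that the skeleton can be moved in both directions.

**Lemma 6.** *For each $R>0$ there is $\tau_R>0$ with the following property. For every $h\in\mathcal H_T$ with $\|h\|\le R$, there is $k\in\mathcal H_T$ with $\|k\|\le1$ and*
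$$\frac{\Phi(h+\lambda k)-\Phi(h)}\lambda\ge\tau_R\qquad\text{for }0<|\lambda|\le1.$$

*Proof.* Let $A=(T-\rho,T]$ and $k=\sigma_0\sqrt{g(\rho)}\,v_A$, where $v_A$ is built from the deterministic field $u^{0,h}$. Then $\|k\|\le1$ by (6). The fields $u^{0,h+\lambda k}$ and $u^{0,h}$ agree up to time $T-\rho$. Hence (5), (6) and Lemma 3(b,c) give
$$\big|\Phi(h+\lambda k)-\Phi(h)-\lambda\sigma_0\sqrt{g(\rho)}\big|=|\mathcal R_A|\le C_R\,g(\rho)^\alpha\,|\lambda|\sqrt{g(\rho)}.$$
Choose $\rho>0$ with $C_Rg(\rho)^\alpha\le\sigma_0/2$, and take $\tau_R=\frac12\sigma_0\sqrt{g(\rho)}$, which is positive by (A3). ∎

*Proof of (ii).* We may assume $I(y)<\infty$. Take $h\in\mathcal H_T$ with $\Phi(h)=y$, and $k$ from Lemma 6. Fix $\theta\in(0,\frac16)$ and put $S=\frac12(\|h\|+\theta)^2>0$. For an integer $n\ge1$, let
$$a=n^{\theta-1},\qquad h_i=h+\frac{i\theta}nk,\qquad X_i=F^{\varepsilon,h_i}\qquad(-n\le i\le n).$$
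There are $\varepsilon_0$ and $n_0$ such that, for $\varepsilon\le\varepsilon_0$ and $n\ge n_0$, each of the following events has probability at least $\frac34$.

1. $X_{-n}<y<X_n$. Indeed, $X_{\pm n}=F^{\varepsilon,h\pm\theta k}\to\Phi(h\pm\theta k)$ in $L^2$ by Lemma 3(a), and $\Phi(h-\theta k)<y<\Phi(h+\theta k)$.
2. $\max_i|X_{i+1}-X_i|\le a$. By Lemma 3(b) and Markov's inequality with $m=2/\theta$, this fails with probability at most $Cn(na)^{-m}=C/n$.
3. $|W(h)|+|W(k)|\le\kappa$, where $\kappa$ is a large fixed constant.

All three occur together with probability at least $\frac14$. When they do, some $X_i$ lies within $a$ of $y$, and every $L^{h_i}$ is at least $e^{-\kappa/\varepsilon-S/\varepsilon^2}$. Summing (7) over $i$ gives
$$(2n+1)\,\pi^\varepsilon(a)=E\sum_{i=-n}^nL^{h_i}1_{\{|X_i-y|\le a\}}\ge\tfrac14e^{-\kappa/\varepsilon-S/\varepsilon^2}.$$
By (12),
$$p^\varepsilon(y)\ge\tfrac1{72}\,n^{-\theta}e^{-\kappa/\varepsilon-S/\varepsilon^2}-C\varepsilon^{-3/2}n^{-(1-\theta)/2}.$$
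Take $n=\lceil e^{4S/\varepsilon^2}\rceil$. The two terms on the right are then, respectively,
$$\exp\Big(-\frac{(1+4\theta)S+o(1)}{\varepsilon^2}\Big)\qquad\text{and}\qquad\exp\Big(-\frac{(2-2\theta)S+o(1)}{\varepsilon^2}\Big).$$
The first dominates because $\theta<\frac16$. Hence
$$\liminf_{\varepsilon\downarrow0}\varepsilon^2\log p^\varepsilon(y)\ge-\tfrac12(1+4\theta)(\|h\|+\theta)^2.$$
Let $\theta\downarrow0$ and optimize over $h$. This completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

**The limit.** By Theorem 1(ii), it remains to prove the upper bound with $I$ in place of $J$. We use the variational formula [BDM, Theorem 2]. Identify $W$ with a sequence of independent Brownian motions. For every bounded Borel function $\Psi$ on $C([0,T];\mathbb R^{\mathbb N})$,
$$-\log Ee^{-\Psi(W)}=\inf_vE\Big[\tfrac12\|v\|^2+\Psi\Big(W+\int_0^\cdot v_r\,dr\Big)\Big], \tag{13}$$
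where $v$ ranges over predictable processes with $\|v\|<\infty$ a.s.

If $I(y)=0$, the bound $p^\varepsilon\le C/\varepsilon$ suffices. Otherwise, take $R>0$ and $\theta\in(0,1]$ with $R+\theta<\sqrt{2I(y)}$, and put $a=\tau_R\theta/2$. Then
$$|\Phi(h)-y|\ge2a\qquad\text{whenever }\|h\|\le R. \tag{14}$$
If this failed, Lemma 6 and the intermediate value theorem would give $\Phi(h+\lambda k)=y$ with $|\lambda|\le\theta$, contradicting the definition of $I(y)$.

Write $F^\varepsilon=\Theta(W)$ with $\Theta$ Borel. The identity $F^{\varepsilon,h}=\Theta(W+\varepsilon^{-1}\int_0^\cdot h_r\,dr)$ holds for controls, and we use it as a definition when $h$ is unbounded. With $f(z)=\frac12R^21_{\{|z-y|>a\}}$, (13) gives
$$-\varepsilon^2\log\pi^\varepsilon(a)\ge-\varepsilon^2\log Ee^{-f(F^\varepsilon)/\varepsilon^2}=\inf_hE\big[\tfrac12\|h\|^2+f(F^{\varepsilon,h})\big].$$
The quantity in brackets is at least $R^2/2$, except on the event $\{\|h\|<R,\ |F^{\varepsilon,h}-y|\le a\}$.

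Let $\bar h$ be $h$ switched off once $\int_0^s|h_r|^2dr$ reaches $R^2$. On the exceptional event $h=\bar h$, so $|F^{\varepsilon,\bar h}-\Phi(\bar h)|\ge a$ by (14). For $\varepsilon=0$ equation (1) is pathwise, so $\Phi(\bar h)=F^{0,\bar h}$. By Lemma 3(a), the exceptional event therefore has probability at most $C_R\varepsilon^2/a^2$, uniformly in $h$. It follows that
$$\limsup_{\varepsilon\downarrow0}\varepsilon^2\log\pi^\varepsilon(a)\le-R^2/2.$$
Apply (12), let $m\to\infty$, and then let $R\uparrow\sqrt{2I(y)}$.

**Finiteness of $I$.** Since $\Phi$ is continuous, it suffices to show that it is unbounded above and below. For $\lambda\ne0$ and $A=(T-\rho,T]$, take $h=\lambda g(\rho)^{-1}\psi1_A$, so that $g(\rho)\|h\|^2=\lambda^2$. Put $Y(s)=1+[u^{0,h}-u^{0,0}]_{2,s}^2$. The two fields agree up to time $T-\rho$, so (1), (2) and Cauchy–Schwarz give
$$Y(s)\le1+Cg(\rho)\int_0^s|h_r|^2Y(r)\,dr+C\rho^{2\delta}Y(s),$$
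with $C$ independent of $\lambda$ and $\rho$. For small $\rho$, Gronwall's lemma yields $Y(T)\le2e^{2C\lambda^2}$. Hence
$$\Phi(h)-\Phi(0)=\frac\lambda{g(\rho)}\int_A\big\langle\Lambda_r^{T,x}\sigma(u^{0,h}),\psi_r\big\rangle\,dr+O\big(\rho^\delta e^{C\lambda^2}\big).$$
By (2), the first term has the sign of $\lambda$ and modulus at least $\sigma_0|\lambda|$. The second tends to $0$ as $\rho\downarrow0$. Since $\lambda$ is arbitrary, $\Phi$ is onto $\mathbb R$. ∎
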